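# The $t\log t$ law for critical ignition fronts, and exact acceleration constants for nonlocal reaction–diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $u_t+(-\Delta)^{1/2}u=f(u)$ with an ignition reaction of threshold $\theta$, the level sets were known only to lie between $ct$ and $t^{1+\varepsilon}$. We prove that they are asymptotic to $t\log t/(\pi|\log(1-\theta)|)$, in every dimension. For front-like data and nondegenerate $f$ we also find the next term, which has order $t\log\log\log t$. In the other accelerating regimes with ignition or a weak Allee effect, only the order of growth was known, and we determine the exact constants. The leading-order results hold for general kernels with algebraic tails.

## 1. Introduction

### Setting

We consider
$$\partial_tu=Lu+f(u)\ \text{ in }\mathbb R^d,\qquad L\phi(x)=\tfrac12\int[\phi(x+z)+\phi(x-z)-2\phi(x)]\,J(z)\,dz. \tag{1.1}$$
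The kernel $J\ge0$ is even, $\int(1\wedge|z|^2)J<\infty$, and for some $\alpha,\kappa>0$,
$$|z|^{d+\alpha}J(z)\to\kappa\quad\text{as }|z|\to\infty. \tag{1.2}$$
This covers $L=-(-\Delta)^s$, with $\alpha=2s$, and convolution operators $J*u-u$.

The reaction $f$ is Lipschitz on $[0,1]$, vanishes at $0$ and $1$, and is of one of two types.

- **Ignition:** $f=0$ on $[0,\theta]$ and $f>0$ on $(\theta,1)$, where $0<\theta<1$.
- **Weak Allee effect:** $f>0$ on $(0,1)$ and $f(v)\sim bv^\beta$ as $v\to0$, where $b>0$ and $\beta>1$. Here we put $\theta=0$.

Let $N(x)=|x|$ (localized data) or $N(x)=x_1^+$ (front-like data). We call a solution $0\le u\le1$ *invading* if its datum $u_0$ vanishes outside some set $\{N\le R\}$ and $u(t,\cdot)\to1$ uniformly on every such set.

The proofs show that, in all cases treated, the second condition holds if $u_0\ge\theta'>\theta$ on $\{N\le R_*\}$ with $R_*$ large enough, depending on $\theta'$. For front-like data, any half-space $\{x_1\le a\}$ suffices, by translation.

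For $0<\lambda<1$, the symbol $x_\lambda(t)$ stands for either of
$$\inf\{N(x):u(t,x)\le\lambda\},\qquad \sup\{N(x):u(t,x)\ge\lambda\}.$$
Every statement applies to both.

### Previous results

Take first $L=-(-\Delta)^s$ and an ignition reaction. Travelling fronts exist for $s>1/2$ when $f'(1)<0$ (Mellet, Roquejoffre and Sire [12]). They do not exist for $s\le1/2$ (Gui and Huan [10]). For $s<1/2$, Zhang and Zlatoš [14] proved $x_\lambda\asymp t^{1/(2s)}$.

The critical case $s=1/2$ is explicitly left open in [14]. The best bounds I know of are
$$ct\le x_\lambda(t)\le C_\varepsilon t^{1+\varepsilon}.$$
The upper bound is due to Coville, Gui and Zhao [8], who interpreted these estimates as propagation at asymptotically constant speed. For general kernels with $\alpha<1$ in dimension one, the preprint [4] of Bouin, Coville and Legendre states $t^{1/\alpha}\lesssim x_\lambda\lesssim t^{1/\alpha+\varepsilon}$.

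For a weak Allee effect, put $\gamma=\beta/(\alpha(\beta-1))$ and suppose $\gamma>1$. Then $x_\lambda\asymp t^\gamma$ for the fractional Laplacian, and for general kernels with front-like data. The upper bounds are from [1, 8] and the lower bounds from [5, 14]. The constants in these bounds do not match.

Exact rates, including $t\log t$, are known for a different model: the Fisher–KPP free boundary problem in which the boundary velocity is prescribed by the outgoing flux [7, 9].

### New results

**Theorem 1 (critical ignition).** *Let $\alpha=1$ and let $f$ be of ignition type.*

*(a) Put $m=\kappa\int_{z_1>1}|z|^{-d-1}dz$, so that $m=1/\pi$ for the half-Laplacian. Every invading solution satisfies, for all $\lambda\in(0,1)$,*
$$x_\lambda(t)\sim\frac{m}{|\log(1-\theta)|}\;t\log t .$$

*(b) Replace (1.2) by $|z|^{d+1}J(z)-\kappa(z/|z|)\to0$, where $\kappa$ is even, positive and continuous on the sphere. Let $N$ be the norm dual to $\varphi(e)=\int_{S^{d-1}}(e\cdot\omega)^+\kappa(\omega)\,d\omega$. Then (a) holds with this $N$ and with $m=1$. Thus the limit shape is the convex body with support function $\varphi/|\log(1-\theta)|$.*

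So the critical front accelerates, and the leading term depends on $f$ only through $\theta$.

**Theorem 2 (second term).** *Let $d=1$ and $L=-(-\Delta)^{1/2}$. Let $f$ be of ignition type, with $f(v)\ge k(v-\theta)(1-v)$ on $[\theta,1]$ for some $k>0$. Every front-like invading solution satisfies*
$$x_\lambda(t)=\frac{t\,(\log t-\log\log\log t)}{\pi|\log(1-\theta)|}+O(t).$$

For $\alpha<1$, let $S$ be the symmetric stable process with Lévy density $\kappa|z|^{-d-\alpha}$. For $a>0$ put
$$I_a=\inf_{\tau\ge0}\big[N(e_1+S_\tau)^\alpha+a\tau\big]\in[0,1].$$

**Theorem 3 (ignition, $\alpha<1$).** *There is a unique $a_*>0$ with $P(I_{a_*}<1)=\theta$. For $\lambda\le\theta$ there is a unique $q_\lambda\in(0,1]$ with $P(I_{a_*}<q_\lambda)=\lambda$. Put $q_\lambda=1$ for $\lambda>\theta$. Every invading solution satisfies*
$$x_\lambda(t)\sim(a_*t/q_\lambda)^{1/\alpha}.$$
*Moreover $u(t,x)\to P(I_{a_*}<q)$ when $t\to\infty$ and $a_*t/N(x)^\alpha\to q\ne1$.*

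For a weak Allee effect put $p=1/(\beta-1)$ and
$$F(\tau)=\kappa\int_{N(y)\le\tau^\gamma}|y-e_1|^{-d-\alpha}\,dy,\qquad0\le\tau<1.$$
Let $\Lambda$ be the supremum of those $\mu>0$ for which the solution of $w'=w^\beta+\mu F$, $w(0)=0$, exists on $[0,1)$.

**Theorem 4 (weak Allee effect).** *Suppose $\gamma>1$. Then $0<\Lambda<\infty$, and every invading solution satisfies*
$$x_\lambda(t)\sim(b^p/\Lambda)^{1/\alpha}\,t^\gamma .$$
*For example, front-like invading solutions of $u_t+(-\Delta)^{1/2}u=u^2(1-u)$ satisfy $x_\lambda(t)\sim t^2/(2\pi)$.*

### The idea

We start from the method of Berestycki, Coulon, Roquejoffre and Rossi [2], which builds on Cabré, Coulon and Roquejoffre [6]. It separates jumps from growth. The equation without reaction supplies an algebraic tail. In the frame that dilates with the front, the nonlocal operator becomes negligible, and barriers are built from a first-order transport equation.

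For degenerate reactions the tail cannot be supplied once and for all, because it is fed by the whole history of the invaded region. For Theorem 4 we therefore keep this flux as a source term in the transport equation.

For ignition, only the equation without reaction acts below $\theta$, and the ODE $y'=f(y)$ takes over above $\theta$. Heuristically, when $\alpha=1$, the profile at distance $z$ ahead of a front of speed $c$ solves
$$-cU'=m(1-U)/z,\qquad c\ll z\ll ct.$$
It drops from $\theta$ to $0$ over this range exactly when $c\,|\log(1-\theta)|=m\log t$. We make this rigorous through first-passage probabilities, which we estimate by the classical "one big jump" principle.

## 2. Preliminaries

Let $Z$ be the Lévy process generated by $L$, with $Z_0=0$. Put
$$h(r)=\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)J(z)\,dz,\qquad\text{so that}\quad h(r)\le Cr^{-\min(\alpha,1)}\ \text{ for }r\ge1.$$
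Removing the jumps larger than $r$ and applying Doob's inequality to the remaining martingale gives
$$P\Big(\sup_{\tau\le t}|Z_\tau|\ge r\Big)\le t\,h(r). \tag{2.1}$$

Solutions are mild solutions with Borel data. That is, the identity
$$u(t,x)=E\Big[u(t-\sigma,x+Z_\sigma)+\int_0^\sigma f\big(u(t-\tau,x+Z_\tau)\big)\,d\tau\Big] \tag{2.2}$$
holds for $\sigma=t$. By the strong Markov property it then holds for every stopping time $\sigma\le t$.

Extend $f$ by $f(v)=1-v$ for $v>1$, and let $K\ge1$ be its Lipschitz constant. Let $v$ be a subsolution and $w$ a supersolution, each either a mild solution or a bounded $C^{1,2}$ function with bounded derivatives. Then
$$(v-w)^+(t,x)\le e^{Kt}\,E\,(v-w)^+(0,x+Z_t). \tag{2.3}$$
To see this, write Duhamel's formula for $e^{Kt}(v-w)$, use that $f+K\,\mathrm{id}$ is nondecreasing and $2K$-Lipschitz, and iterate.

In particular, if $y'=f(y)$ and $y(0)\in[0,1]$, then
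$$u(t,\cdot)\ge y(0)\text{ on }B_R(x)\quad\Longrightarrow\quad u(t+\tau,x)\ge y(\tau)-\tau e^{K\tau}h(R). \tag{2.4}$$
If $y(0)>\theta$, then $y(\tau)\to1$. So (2.4) has two consequences, for any $\theta'>\theta$.

- **(A)** Given $\varepsilon>0$, there is $M$ with the following property. For all $T$ and $R$, if $u_0\ge\theta'$ on $\{N\le R_*\}$ with $R_*$ large enough, then $u\ge1-\varepsilon$ on $[M,M+T]\times\{N\le R\}$.
- **(B)** If $u(t,\cdot)\ge\theta'$ on $\{N\le X(t)\}$ and $X(t)\to\infty$, then $u\to1$ uniformly on every set $\{N\le R\}$.

## 3. Ignition fronts and first passage

Let $f$ be of ignition type. Let $X:[0,\infty)\to[0,\infty)$ be continuous and increase to infinity. Define
$$H_\delta(t,x)=P\big(\exists\,\tau\in[\delta,t]:\ N(x+Z_\tau)\le X(t-\tau)\big).$$
The next two lemmas locate the front by comparing this probability with $\theta$.

**Lemma 3.1.** *Let $u_0$ vanish outside $\{N\le R\}$. Suppose there is $\theta_1<\theta$ such that, for every $\delta>0$,*
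$$\limsup_{t\to\infty}\ \sup_{N(x)>X(t)}H_\delta(t,x)\le\theta_1.$$
*Then there is $T$ such that $u(t,x)\le H_0(t+T,x)$ for all $t,x$.*

*Proof.* Fix $\delta>0$ with $\theta_2:=\theta-\delta\max f>\theta_1$. Choose $T$ so large that $X(T)\ge R$ and $H_\delta(t,x)\le\theta_2$ whenever $t\ge T$ and $N(x)>X(t)$. We claim that
$$u(t,x)\le\theta\quad\text{whenever }N(x)>X(t+T). \tag{3.1}$$
For $t\le\delta$ we have $u(t,x)\le\delta\max f+P(N(x+Z_t)\le R)$. By (2.1), this gives (3.1) after enlarging $T$.

Suppose (3.1) holds up to time $n\delta$, with $n\ge1$. Let $n\delta<t\le(n+1)\delta$ and $N(x)>X(t+T)$. Let $\sigma$ be the first $\tau\in[\delta,t]$ with $N(x+Z_\tau)\le X(t+T-\tau)$, and let $\sigma=t$ if there is none.

By the induction hypothesis, the integrand in (2.2) vanishes on $[\delta,\sigma)$. If there is no such $\tau$, then also $u_0(x+Z_t)=0$. Hence
$$u(t,x)\le\delta\max f+H_\delta(t+T,x)\le\theta .$$
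This proves (3.1) for all times. The same stopping argument with $\delta=0$ now gives the lemma. ∎

**Lemma 3.2.** *Suppose there is $\theta_1>\theta$ such that, for all $M,R>0$,*
$$\liminf_{t\to\infty}\ \inf_{N(x)\le X(t+M)+R}H_0(t,x)\ge\theta_1.$$
*Then for every small $\varepsilon>0$ there is $T$ with the following property. If $u\ge1-\varepsilon$ on $[0,T]\times\{N\le X(T)\}$, then $u\ge(1-\varepsilon)H_0$ everywhere.*

*Proof.* Fix $\theta'$ with $\theta<\theta'<(1-\varepsilon)\theta_1$. By (2.4) there are $M,R>0$ such that, for all $s,r\ge0$,
$$u(s,\cdot)\ge\theta'\text{ on }\{N\le r+R\}\quad\Longrightarrow\quad u(s+M,\cdot)\ge1-\varepsilon\text{ on }\{N\le r\}.$$
Choose $T\ge M$ such that $(1-\varepsilon)H_0(t-M,x)\ge\theta'$ for $t\ge T$ and $N(x)\le X(t)+R$.

Suppose $u(t,\cdot)\ge1-\varepsilon$ on $\{N\le X(t)\}$ for all $t\le t_1$, where $t_1\ge T$. This holds for $t_1=T$. Stopping (2.2) at the first passage time and using $f\ge0$, we get $u\ge(1-\varepsilon)H_0$ up to time $t_1$.

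For $t_1<t\le t_1+M$ it follows that $u(t-M,\cdot)\ge\theta'$ on $\{N\le X(t)+R\}$. Hence $u(t,\cdot)\ge1-\varepsilon$ on $\{N\le X(t)\}$. Induction completes the proof. ∎

Every invading solution meets the condition of Lemma 3.2 after a shift in time. Note that $H_0=1$ on $\{N\le X(t)\}$. So (A), Lemma 3.2 and (B) prove the invasion criterion of Section 1 as soon as some $X$ satisfies the hypothesis of the lemma.

## 4. Proof of Theorem 1

We treat (a) and (b) together. In (b) the norm $\varphi$ is strictly convex, so $N$ is $C^1$ away from $0$ and $\varphi(\nabla N)=1$.

In all cases, for $N(x)>0$ put $e=\nabla N(x)$. These vectors lie in a compact set not containing $0$. By convexity and homogeneity,
$$0\le N(x+z)-N(x)-e\cdot z=o(|z|), \tag{4.1}$$
where the inequality always holds and the $o(|z|)$ is uniform as $|z|/N(x)\to0$. The process $\zeta=-e\cdot Z$ has jumps exceeding $r$ at rate $(m+o(1))/r$ as $r\to\infty$, uniformly in $e$.

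Fix $A>0$. Put $c=A\log(1+t)$ and $X(t)=ct$. Then
$$c\tau\le X(t)-X(t-\tau)\le(c+A)\tau\qquad(0\le\tau\le t). \tag{4.2}$$
We show that the displayed limits in Lemmas 3.1 and 3.2 both hold with $\theta_1=1-e^{-m/A}$.

**Upper estimate.** Let $N(x)>X(t)$. By (4.1) and (4.2),
$$H_\delta(t,x)\le P\big(\exists\,\tau\in[\delta,t]:\ \zeta_\tau\ge c\tau\big).$$
Fix $0<\eta<1/3$. Let $G$ be the event that every jump of $\zeta$ at a time $\tau\le t$ is at most $(1-3\eta)c\max(\tau,\delta)$. Since $c\delta\to\infty$,
$$P(G)=\exp\Big(-\int_0^t\frac{(m+o(1))\,d\tau}{(1-3\eta)c\max(\tau,\delta)}\Big)\longrightarrow\exp\Big(-\frac m{(1-3\eta)A}\Big).$$

Put $\tau_j=\delta(1+\eta)^j$ and $r_j=c\tau_j$. Suppose $G$ occurs and $\zeta_\tau\ge c\tau$ for some $\tau\le t$ in $[\tau_j,\tau_{j+1}]$. Then $\zeta$ reaches $r_j$ using only jumps of size at most $(1-2\eta)r_j$. When it first reaches $\eta r_j$, it is therefore at most $(1-\eta)r_j$, and it must then rise by a further $\eta r_j$.

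By the strong Markov property and (2.1), this has probability at most
$$P\Big(\sup_{\tau\le\tau_{j+1}}\zeta_\tau\ge\eta r_j\Big)^2\le C_\eta c^{-2}.$$
There are $O(\log t)$ relevant indices $j$, so these probabilities sum to $o(1)$. Thus $H_\delta\le1-P(G)+o(1)$. Let $t\to\infty$ and then $\eta\to0$.

**Lower estimate.** We may assume $X(t)<N(x)\le X(t+M)+R$, so that $N(x)\le X(t)+Cc$. Fix a small $\eta>0$ and put
$$\Gamma=\{z:\ e\cdot z\le-(1+3\eta),\ |z|\le1/\eta\}.$$
Then $m_\Gamma:=\int_\Gamma\kappa|z|^{-d-1}dz=m-O(\eta)$, uniformly in $e$.

Call $\tau\in[\log t,\ t/\log t]$ *good* if $Z_\tau-Z_{\tau-}\in c\tau\Gamma$. The number of good times is Poisson with mean
$$\int_{\log t}^{t/\log t}\frac{m_\Gamma+o(1)}{c\tau}\,d\tau=\frac{m_\Gamma}A+o(1).$$
By the compensation formula and (2.1), the expected number of good times with $|e|\,|Z_{\tau-}|\ge\eta c\tau$ is at most
$$\int_{\log t}^{t/\log t}\frac C{c\tau}\cdot\frac{C_\eta}{c}\,d\tau=o(1).$$
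At any other good time, $e\cdot Z_\tau\le-(1+2\eta)c\tau$ and $|Z_\tau|\le C_\eta c\tau=o(N(x))$. Using (4.1), $\tau\ge\log t$ and (4.2), we get for large $t$
$$N(x+Z_\tau)\le X(t)+Cc-(1+2\eta-o(1))c\tau\le X(t)-(c+A)\tau\le X(t-\tau).$$
Hence $H_0(t,x)\ge1-e^{-m_\Gamma/A}-o(1)$. Let $t\to\infty$ and then $\eta\to0$.

**Conclusion.** Put $A_*=m/|\log(1-\theta)|$. If $A<A_*$, then $\theta_1>\theta$. Lemma 3.2 gives $u(t+t_0,\cdot)\ge1-\varepsilon$ on $\{N\le X(t)\}$ for some $t_0$.

If $A>A_*$, then $\theta_1<\theta$ and Lemma 3.1 applies. For any $\eta>0$ and $N(x)\ge(1+\eta)X(t)$, (2.1) gives $H_0(t,x)\le Ct/(\eta X(t))\to0$. These two bounds prove the theorem. ∎

## 5. Proof of Theorem 2

Here $\zeta=-Z$ is a standard Cauchy process and $A_*=1/(\pi|\log(1-\theta)|)$.

**Lemma 5.1.** *Let $\rho=P(\zeta_1>c)=\frac1{\pi c}+O(c^{-3})$. Uniformly in $c\ge1$ and $0<M\le t$,*
$$\Pi(c,M,t):=P\big(\exists\,\tau\le t:\ \zeta_\tau\ge c(M+\tau)\big)=1-(M/t)^\rho+O(1/c).$$

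*Proof.* The Lévy process $Y_\tau=\zeta_\tau/c-\tau$ is self-similar with index one. Let $\overline Y$ be its running supremum, and let $\mathbf e$ be an independent exponential time of mean one. The Wiener–Hopf identity [3, Chapter VI] states that, for $\xi>0$,
$$Ee^{-\xi\overline Y_{\mathbf e}}=\exp\int_0^\infty\frac{e^{-\tau}}\tau\,E\big[e^{-\xi Y_\tau^+}-1\big]\,d\tau .$$
By self-similarity and Frullani's integral, this reads
$$\phi(\xi):=E\,\frac1{1+\xi\overline Y_1}=\exp\big(-E\log(1+\xi Y_1^+)\big).$$

On $(0,\infty)$, the density of $Y_1$ has mass $\rho$ and is at most $1/(\pi c(1+y)^2)$. For $\xi\ge1$ we have $|\log(1+\xi y)-\log\xi|\le|\log y|+\log(1+y)$. Hence $\phi(\xi)=\xi^{-\rho}+O(1/c)$, uniformly in $\xi\ge1$.

For $y\ge0$,
$$\Big|\mathbf 1_{y<1}-\frac1{1+y}\Big|\le3\Big(\frac1{1+y}-\frac1{1+2y}\Big),$$
and the same holds with $\mathbf 1_{y\le1}$. So both $P(\xi\overline Y_1<1)$ and $P(\xi\overline Y_1\le1)$ differ from $\phi(\xi)$ by at most $3(\phi(\xi)-\phi(2\xi))=O(1/c)$. Take $\xi=t/M$. ∎

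Fix $B\in\mathbb R$. Put
$$c(t)=A_*(\log t-\log\log\log t)+B\quad\text{for }t\ge t_B,$$
and $c(t)=c(t_B)$ for $t\le t_B$. Here $t_B$ is so large that $c\ge\max(1,A_*)$ and $0\le tc'(t)\le A_*$. Then $X(t)=tc(t)$ satisfies (4.2) with $A=A_*$ and $c=c(t)$.

Below, $t$ is large depending on $B$, but *implied constants do not depend on $B$*. Put $\omega=(1-\theta)|\log(1-\theta)|$. Suppose $\tilde c=c+O(1)$, $\tilde M\asymp\log\log t$ and $\tilde t\asymp t$. Then $\log(\tilde t/\tilde M)=(c-B)/A_*+O(1)$, and Lemma 5.1 gives
$$\Pi(\tilde c,\tilde M,\tilde t)=\theta-\frac{\omega B+O(1)}{c}. \tag{5.1}$$

**Upper bound.** Take $B$ large and then $T$ large. We claim that, after a translation in space,
$$u(t,x)\le\theta\quad\text{for }x>X(t). \tag{5.2}$$
By (2.3) with $w=0$, we can translate so that (5.2) holds for $t\le T$ and $u_0=0$ on $(0,\infty)$. It then suffices to prove (5.2) at a time $t\ge T$, assuming it up to time $t-1/t$.

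Put $M=(\log c)/(6K)$. If $y\ge X(t)-cM$, then $y-X(t-3M)\ge2cM$. Compare $u$ with the constant solution $\theta$, starting at time $t-3M$. By (2.3) and (2.1), for such $y$ and $0\le\tau\le M$,
$$f(u(t-\tau,y))\le K(u-\theta)^+(t-\tau,y)\le Ke^{3KM}\cdot3M\,h(2cM)\le Cc^{-1/2}. \tag{5.3}$$

Let $x>X(t)$. Let $\mathcal E$ be the event that $\zeta_\tau\ge c\max(M,\tau)$ for some $\tau\le t$. Let $\sigma$ be the first such time, with $\sigma=t$ off $\mathcal E$. Off $\mathcal E$ we have $u_0(x-\zeta_t)=0$.

For $1/t\le\tau<\sigma$, the integrand in (2.2) can be nonzero only if $\zeta_\tau>c\tau$, an event of probability $\rho$. In that case $\tau<M$ and $\zeta_\tau<cM$, so (5.3) applies. Therefore
$$u(t,x)\le P(\mathcal E)+\frac{\max f}t+CM\rho\,c^{-1/2}=P(\mathcal E)+O(1/c).$$
By the Markov property at time $M$, (2.1) and (5.1),
$$P(\mathcal E)\le P\Big(\sup_{\tau\le M}|\zeta_\tau|\ge\frac{cM}2\Big)+\Pi(c,M/2,t)\le\theta-\frac{\omega B-O(1)}c .$$
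For $B$ large this proves (5.2).

As in Lemma 3.1, (5.2) gives $u\le H_0$. For $x\ge X(t)+t$ we obtain
$$u(t,x)\le\Pi(c,t/c,t)=1-c^{-\rho}+O(1/c)\to0 .$$

**Lower bound.** If $y'=f(y)$ and $y(0)=v\in[\theta,1]$, then $f(y(\tau))\ge e^{-K\tau}f(v)$. Apply (2.4) with $\tau=1$ and $R=c$. We find that if $u(s,\cdot)\ge v$ on $(-\infty,r+c]$, then
$$u(s+1,\cdot)\ge v+ke^{-K}(v-\theta)(1-v)-C/c\quad\text{on }(-\infty,r].$$
Choose $C_0=C_0(f)$ such that the error $C/c$ is at most half the gain whenever $\theta+C_0/c\le v\le1-C_0/c$. Under iteration, $v-\theta$ first grows geometrically, and then $1-v$ decays geometrically. So there is $C_1=C_1(f)$ such that, for large $c$ and $M=\lceil C_1\log c\rceil$,
$$u(s,\cdot)\ge\theta+\frac{C_0}c\text{ on }(-\infty,r+cM]\ \Longrightarrow\ u(s+M,\cdot)\ge1-\frac{C_0}c\text{ on }(-\infty,r]. \tag{5.4}$$

Take $B$ very negative and then $T$ large. We claim that, after a shift in time,
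$$u(t,x)\ge1-C_0/c(t)\quad\text{for }x\le X(t). \tag{5.5}$$
Since $u$ is invading, we can shift so that (5.5) holds for $t\le T$. Let $t\ge T$ and assume (5.5) up to time $t-1$.

Put $s=t-M$ and let $y\le X(t)+cM$. Then $y\le X(s)+3cM$. Suppose $\zeta_\tau\ge(c+A_*)(3M+\tau)$ for some $\tau\le s/2$. Then $y-\zeta_\tau\le X(s-\tau)$, so $u(s-\tau,y-\zeta_\tau)\ge1-2C_0/c$. By (2.2) and (5.1),
$$u(s,y)\ge\Big(1-\frac{2C_0}c\Big)\,\Pi(c+A_*,3M,s/2)\ge\theta+\frac{\omega|B|-O(1)}c\ge\theta+\frac{C_0}c .$$
Now (5.4) gives (5.5) at time $t$.

The shifts in space and time change $X(t)$ by $O(\log t)$, so the theorem follows. ∎

## 6. Proof of Theorem 3

**Lemma 6.1.** *The map $a\mapsto P(I_a<1)$ is a decreasing bijection from $(0,\infty)$ onto $(0,1)$. For each $a$, the map $q\mapsto P(I_a<q)$ is continuous and strictly increasing on $[0,1]$.*

*Proof.* Put $Q_\tau=(1-N(e_1+S_\tau)^\alpha)/\tau$ and $W=\sup_{\tau>0}Q_\tau$. Then $\{I_a<1\}=\{W>a\}$.

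Since $S$ has bounded variation and no drift, $S_\tau/\tau\to0$ a.s. as $\tau\to0$ [13, Theorem 43.20]. Thus $Q_\tau\to0$ as $\tau\to0$. As $Q_\tau\le1/\tau$, we get $W<\infty$. Also $P(Q_\tau>0)\to1/2$ as $\tau\to0$, so $W>0$ a.s. by Blumenthal's zero–one law.

It remains to show that $W$ on $(0,\infty)$, and $I_a$ on $[0,1)$, have no atoms and charge every open interval.

Using one independent uniform variable per jump, mark a jump $z$ with probability $1\wedge n|z|$. The marked jumps have finite rate. The first occurs at a time $\sigma=\sigma_n$, and $\sigma_n\to0$ a.s. Put $y=e_1+S_\sigma$. Given $\sigma$ and the path before $\sigma$, the point $y$ has an a.e. positive density. The process $S'=S_{\sigma+\cdot}-S_\sigma$ is independent of all these. Define
$$\Phi_a(y)=\inf_{\tau\ge0}\big[N(y+S'_\tau)^\alpha+a\tau\big],\qquad \Psi(y)=\sup_{\tau\ge0}\frac{1-N(y+S'_\tau)^\alpha}{\sigma+\tau}.$$

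*No atoms.* The pair $(\sigma,y)$ has a joint density, so $P(a\sigma+\Phi_a(y)=q)=0$ for all $a,q,n$. If $I_a=q<1$, then $a\sigma+\Phi_a(y)=q$ for all large $n$. If $W=a$, the same holds with $q=1$, because $Q_\tau\to0$ as $\tau\to0$ and $Q_\tau\le1/\tau$. So both events are null.

*Intervals.* Let $0<q<q'<1$. For large $n$, with positive probability, $a\sigma<q$ and $N(e_1+S_\tau)^\alpha>q'$ for all $\tau<\sigma$. The function $\Phi_a$ is continuous, vanishes at $0$, and is unbounded. So on this event, $a\sigma+\Phi_a(y)\in(q,q')$ for $y$ in a nonempty open set. Hence $P(q<I_a<q')>0$.

Similarly, let $0<a<a'$. For large $n$, with positive probability, $1/\sigma>a'$ and $Q_\tau<a$ for all $\tau<\sigma$. The function $\Psi$ is continuous, $\Psi(0)=1/\sigma$, and $\limsup_{r\to\infty}\Psi(re_1)\le0$. Hence $P(a<W<a')>0$. ∎

This proves that $a_*$ and $q_\lambda$ are well defined. Now take $X(t)=(at)^{1/\alpha}$. For $r=N(x)>0$ put
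$$I_a^x=r^{-\alpha}\inf_{\tau\ge0}\big[N(x+Z_\tau)^\alpha+a\tau\big].$$
Directly from the definitions,
$$P(I_a^x<at/r^\alpha)\le H_0(t,x)\le P(I_a^x\le at/r^\alpha). \tag{6.1}$$

By (1.2), the characteristic exponent of $(Z_{r^\alpha\tau}/r)_{\tau\ge0}$ converges to that of $S$ as $r\to\infty$. For Lévy processes this implies convergence in law in the Skorokhod topology [11, Theorem 15.17]. The infimum is a continuous functional of the starting point and the path, since only rescaled times up to $1/a$ matter. As $S$ is isotropic,
$$I_a^x\to I_a\ \text{ in law as }N(x)\to\infty. \tag{6.2}$$

**The case $a<a_*$.** If $X(t)<r\le X(t+M)+R$, then $at/r^\alpha\to1$. By (6.1) and (6.2), Lemma 3.2 applies with $\theta_1=P(I_a<1)>\theta$.

**The case $a>a_*$.** Fix $a'\in(a_*,a)$ and $\eta>0$, and let $r>X(t)$. A passage at time $\tau$ implies $N(x+Z_\tau)^\alpha+a\tau\le r^\alpha$. If $\tau\ge\eta r^\alpha$, this gives $I^x_{a'}\le1-(a-a')\eta$.

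In any case it gives $|Z_\tau|\ge c\tau$ with $c=ar^{1-\alpha}$, because $(1-y)^{1/\alpha}\le1-y$ on $[0,1]$. Apply (2.1) on the intervals $[\tau_j,2\tau_j]$, where $\tau_j=2^j\delta$. A passage during $[\delta,\eta r^\alpha]$ then has probability at most
$$\sum_{\tau_j\le\eta r^\alpha}2\tau_j\,h(c\tau_j)\le Cc^{-\alpha}(\eta r^\alpha)^{1-\alpha}\le C'\eta^{1-\alpha}.$$
Let $t\to\infty$ and then $\eta\to0$. We see that Lemma 3.1 applies with $\theta_1=P(I_{a'}<1)<\theta$.

**Conclusion.** Combine the two lemmas with (6.1) and (6.2). Use that $I_a$ is nondecreasing in $a$, and let $a\to a_*$ and $\varepsilon\to0$. For every $q>0$ we obtain
$$\liminf_{t\to\infty}\ \inf_{N(x)^\alpha\le a_*t/q}u(t,x)\ge P(I_{a_*}<q),\qquad \limsup_{t\to\infty}\ \sup_{N(x)^\alpha\ge a_*t/q}u(t,x)\le P(I_{a_*}\le q).$$
Together with Lemma 6.1, this proves the theorem. ∎

## 7. Proof of Theorem 4

We have $\alpha\gamma=p\beta=p+1$, so $\alpha<p+1$. Put $g(\tau)=(1-\tau)^{-p}$, which solves $g'=pg^\beta$. The function $F$ is $C^1$, increasing, and positive on $(0,1)$. It satisfies
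$$F\le C(1-\tau)^{-\alpha}\le Cg^\beta,\qquad F'\le C(1-\tau)^{-\alpha-1}.$$
For small $\eta$, and then small $\mu$, the function $\eta g$ is a supersolution of $w'=w^\beta+\mu F$. For large $\mu$, the value $w(1/2)$ is large, and $w$ blows up before time $1$. Thus $0<\Lambda<\infty$.

Multiplying $w$ by $\tilde b^{\,p}$ shows that the solution of $w'=\tilde bw^\beta+\tilde\mu F$, $w(0)=0$, exists on $[0,1)$ if $\tilde b^{\,p}\tilde\mu<\Lambda$. It blows up before time $1$ if $\tilde b^{\,p}\tilde\mu>\Lambda$.

### 7.1 The operator on transport profiles

Fix $A>0$. Put $\mu=A^{-\alpha}$, $T=T(x)=(N(x)/A)^{1/\gamma}$ and $D=T-t$. Let $0\le w\in C^2[0,1)$ satisfy
$$|w^{(j)}|\le C(1-\tau)^{-p-j}\ \ (j=0,1,2),\qquad w\ge g/C\ \text{ near }\tau=1. \tag{7.1}$$
Let $\Theta$ be smooth and nondecreasing on $[0,\infty)$, equal to the identity near $0$ and to a constant $\Theta_\infty$ for large arguments. Define
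$$V=T^{-p}w(t/T),\qquad U=\Theta(V)\ \text{ if }D>0,\qquad U=\Theta_\infty\ \text{ if }D\le0.$$

**Lemma 7.1.** *For large $t$, $U$ is $C^{1,2}$ with bounded derivatives. As $t\to\infty$, $LU\to0$ uniformly in $x$. Moreover, uniformly on $\{D>0\}$,*
$$LU=\Theta_\infty\,\mu\,T^{-p-1}F(t/T)+o(D^{-p-1}). \tag{7.2}$$

*Proof.* By (7.1) there is $D_0>0$ such that, for large $t$, $U=\Theta_\infty$ on $\{D\le D_0\}$. On $\{D>0\}$ we have $|\partial_T^jV|\le CD^{-p-j}$ and $|\nabla^jT|\le CT^{1-j\gamma}$.

Let $\ell=N(x)-At^\gamma$ be the distance from $x$ to $\{D\le0\}$, so that $\ell\asymp DT^{\gamma-1}$. The chain rule gives the stated regularity, and
$$U\le CD^{-p},\qquad|\nabla^2U|\le CD^{-p}\ell^{-2}\,\mathbf 1_{D\ge D_0}.$$
In particular $|\nabla^2U|\le Ct^{2-2\gamma}$, so $|LU|\le Ch(t^{\gamma-1})\to0$. We also have
$$T^{-p-1}F(t/T)\le C\ell^{-\alpha}\asymp D^{-p-1}(D/T)^{p+1-\alpha}. \tag{7.3}$$
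These two facts give (7.2) for $0<D\le D_0$.

Now let $D\ge D_0$, so that $\ell\to\infty$ uniformly. On $B_{\ell/2}(x)$, the quantities $T$, $D$ and $\ell$ vary by bounded factors. Therefore
$$LU(x)=\int_{|z|>\ell/2}U(x+z)J(z)\,dz+O\big(D^{-p}h(\ell)\big).$$
With $a=\min(\alpha,1)$ we have $a\gamma>1$, so $Dh(\ell)\le CT^{1-a\gamma}\to0$. The error term is thus $o(D^{-p-1})$.

By (1.2) and scaling, the points $x+z\in\{D\le0\}$ contribute $(1+o(1))\,\Theta_\infty N(x)^{-\alpha}F(t/T)$. Since $N(x)^{-\alpha}=\mu T^{-p-1}$, (7.3) shows that this is the right side of (7.2).

Let $\mathcal R$ be the rest of the integral, and fix $\delta>0$. If $D\le\delta T$, then by (7.3),
$$\mathcal R\le C\ell^{-\alpha}\le C\delta^{p+1-\alpha}D^{-p-1}.$$
If $D\ge\delta T$, then $\ell\ge A\delta t^\gamma$. The points $x+z\in\{D\ge\sqrt t\}$ contribute at most $Ct^{-p/2}\ell^{-\alpha}$. The layer $\{0<D<\sqrt t\}$ has thickness $O(t^{\gamma-1/2})$ and contributes at most $C_\delta t^{\gamma-1/2}\ell^{-1-\alpha}$. Both terms are $o(\ell^{-\alpha})$, hence $o(D^{-p-1})$. Since $\delta$ is arbitrary, (7.2) follows. ∎

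Put $A_*=(b^p/\Lambda)^{1/\alpha}$.

### 7.2 Upper bound

Let $A>A_*$. Choose $b<b_0<b_1<b_2$ and $\varepsilon>0$ with $b_2^p(1+2\varepsilon)\mu<\Lambda$. Let $w_0$ solve
$$w_0'=b_2w_0^\beta+(1+2\varepsilon)\mu F\ \text{ on }[0,1),\qquad w_0(0)=0.$$
Integrating $w_0'\ge b_2w_0^\beta$ from $\tau$ to $1$ gives $w_0\le Cg$. By the equation and the bounds on $F$, the function $w=w_0+\eta g$ satisfies (7.1) for each $\eta>0$. Since $b_1w^\beta\le b_2w_0^\beta+C\eta^\beta g^\beta$, for small $\eta$ we have
$$w'\ge b_1w^\beta+(1+2\varepsilon)\mu F+\tfrac12p\eta\,g^\beta. \tag{7.4}$$

To construct $\Theta$, take $v_0\in(0,1)$ with $f(v)\le b_0v^\beta$ on $[0,v_0]$. Let $\Theta_0$ be the identity up to $v_0$, then linear with a large slope until it reaches $1+2\varepsilon$, then constant. If the slope is large enough, $b_0v^\beta\Theta_0'\ge f(\Theta_0)$ a.e. Convolution with a narrow even mollifier gives $\Theta$, with $\Theta_\infty=1+2\varepsilon$, such that
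$$\Theta'\ge1\quad\text{and}\quad b_1v^\beta\Theta'\ge f(\Theta)\qquad\text{wherever }\Theta\le1+\varepsilon.$$

Let $t$ be large. Where $U\le1+\varepsilon$, (7.4) and Lemma 7.1 give
$$U_t=\Theta'(V)T^{-p-1}w'\ge f(U)+\Theta_\infty\mu T^{-p-1}F+\tfrac12p\eta D^{-p-1}\ge f(U)+LU.$$
Where $U>1+\varepsilon$, we have $U_t\ge0$, $f(U)\le-\varepsilon$ and $LU=o(1)$.

So $U$ is a supersolution for $t\ge t_0$, and $U(t_0,\cdot)\ge u_0$ if $t_0$ is large. By (2.3), $u(t,x)\le U(t+t_0,x)$. For any $A'>A$, this is $O(t^{-p})$ on $\{N\ge A't^\gamma\}$.

### 7.3 Lower bound

Let $A<A_*$. Choose $b_2<b_1<b_0<b$ and any small $\varepsilon>0$ with $b_2^p(1-2\varepsilon)\mu>\Lambda$. Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $[0,\tau_0]$ and $\chi=1$ beyond $2\tau_0$. By continuous dependence, for small $\tau_0$ the solution of
$$w_0'=b_2w_0^\beta+(1-2\varepsilon)\mu\chi F,\qquad w_0(0)=0,$$
still blows up at some $\tau_1<1$. Put $w(\tau)=\tau_1^pw_0(\tau_1\tau)$. Then $w=0$ on $[0,\tau_0]$, $w$ blows up at $1$, and
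$$w'=b_2w^\beta+G,\qquad G\in C^1[0,1],\qquad0\le G\le(1-2\varepsilon)\mu F.$$
It follows that $w$ satisfies (7.1).

Take $v_0$ so small that $f(v)\ge b_0v^\beta$ on $[0,v_0]$ and
$$\int_{v_0}^{1-\varepsilon}\frac{dv}{f(v)}<\int_{v_0}^\infty\frac{dv}{b_0v^\beta}.$$
This is possible because the ratio of the two sides tends to $b_0/b$ as $v_0\to0$.

Let $\Theta_0$ be the identity up to $v_0$. Beyond $v_0$, let it solve $b_0v^\beta\Theta_0'=f(\Theta_0)$ until it reaches $1-\varepsilon$, which happens at a finite $v$. Let it be constant afterwards. Mollifying as before gives $\Theta$ with $\Theta_\infty=1-\varepsilon$, $\Theta(v)=v$ on $[0,v_0/2]$, and $b_1v^\beta\Theta'\le f(\Theta)$.

We check that $U$ is a subsolution for large $t$.

1. If $t/T\le\tau_0$, then $U=U_t=0$ and $LU\ge0$.
2. If $\tau_0<t/T<1$ and $V\le v_0/2$, then $U=V$, and Lemma 7.1 gives
$$U_t-LU-f(U)\le-T^{-p-1}\big[(b_1-b_2)w^\beta+\varepsilon\mu F\big](t/T)+o(D^{-p-1}).$$
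The bracket is at least $g^\beta/C$ on $[\tau_0,1)$, and $T^{-p-1}g(t/T)^\beta=D^{-p-1}$. So the right side is negative.
3. If $V>v_0/2$ or $D\le0$, then $f(U)\ge\min_{[v_0/2,\,1-\varepsilon]}f>0$. Also $U_t\le(b_2/b_1)f(U)+O(t^{-p-1})$ and $LU=o(1)$.

So $U$ is a subsolution for $t\ge t_0$. The function $U(t_0,\cdot)$ is at most $1-\varepsilon$ and vanishes outside some set $\{N\le R\}$. An invading solution therefore lies above it at some time $t_1$. By (2.3),
$$u(t_1+t,\cdot)\ge1-\varepsilon\quad\text{on }\{N\le A(t_0+t)^\gamma\}.$$
Together with Section 7.2, this proves $x_\lambda\sim A_*t^\gamma$. Together with (A) and (B), it also proves the invasion criterion.

### 7.4 The example

Here $\alpha=p=b=1$, $\gamma=2$ and $F=1/(\pi(1-\tau^2))$. For $\mu=2\pi$ the solution is $w=2\tau/(1-\tau^2)$, so $\Lambda\ge2\pi$.

Suppose $w$ existed on $[0,1)$ for some $\mu>2\pi$. Then $y=\exp(-\int_0^\tau w)\in(0,1]$ would solve $y''+\mu Fy=0$ with $y'(0)=0$. The function $(1-\tau^2)y'+2\tau y$ vanishes at $0$ and has derivative $(2-\mu/\pi)y<0$. But $y'=O(|\log(1-\tau)|)$, so this function tends to $2y(1^-)\ge0$ as $\tau\to1$. This is a contradiction, so $\Lambda=2\pi$. ∎

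## References

1. M. Alfaro, J. Coville, *Propagation phenomena in monostable integro-differential equations: acceleration or not?*, J. Differential Equations 263 (2017), 5727–5758.
2. H. Berestycki, A.-C. Coulon, J.-M. Roquejoffre, L. Rossi, *The effect of a line with non-local diffusion on Fisher-KPP propagation*, arXiv:1506.09046.
3. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
4. E. Bouin, J. Coville, G. Legendre, *Acceleration in integro-differential combustion equations*, arXiv:2105.09946.
5. E. Bouin, J. Coville, G. Legendre, *Sharp exponent of acceleration in general non-local equations with a weak Allee effect*, Ann. Fac. Sci. Toulouse Math. 34 (2025), 1475–1540.
6. X. Cabré, A.-C. Coulon, J.-M. Roquejoffre, *Propagation in Fisher-KPP type equations with fractional diffusion in periodic media*, arXiv:1209.4809.
7. H. Chen, Y. Du, W. Ni, *Precise propagation rates of the fractional Fisher-KPP equation with free boundaries*, arXiv:2610.12838.
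8. J. Coville, C. Gui, M. Zhao, *Propagation acceleration in reaction diffusion equations with anomalous diffusions*, Nonlinearity 34 (2021), 1544–1576; arXiv:2003.05446.
9. Y. Du, W. Ni, *Exact rate of accelerated propagation in the Fisher-KPP equation with nonlocal diffusion and free boundaries*, Math. Ann. 389 (2024).
10. C. Gui, T. Huan, *Traveling wave solutions to some reaction diffusion equations with fractional Laplacians*, Calc. Var. Partial Differential Equations 54 (2015), 251–273.
11. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.
12. A. Mellet, J.-M. Roquejoffre, Y. Sire, *Existence and asymptotics of fronts in non local combustion models*, Commun. Math. Sci. 12 (2014).
13. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
14. Y. P. Zhang, A. Zlatoš, *Optimal estimates on the propagation of reactions with fractional diffusion*, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2105.12800.
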